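\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bx{{\bf x}}
\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}

\begin{document}

\title{Exponentially many local minimizers of the discrete Riesz energy on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of local minimizers of an $N$-particle Riesz energy has long been expected to grow exponentially in $N$. We prove this on the torus $\T^d$ for every $d\ge2$ when the exponent $s$ is large, and for all $s\ge d+3/d$ when $d$ is a large power of two. For large $s$ we also show that the mean field limit fails for local minimizers: they can stay at a fixed Wasserstein-infinity distance from the uniform distribution. The proof inserts a positive density of vacancies into a crystal. Their elastic fields are not absolutely summable, and we force them to cancel by a pigeonhole argument at every dyadic scale.
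\end{abstract}

\section{Introduction}

We consider configurations $\vec\bx=(\bx_1,\dots,\bx_N)$ on $\T^d=\R^d/\Z^d$, with energy and empirical measure
\begin{equation}
E_N(\vec\bx)=\frac1{2N(N-1)}\sum_{i\ne j}W_s(\bx_i-\bx_j),\qquad \rho_N[\vec\bx]=\frac1N\sum_{i}\delta(\cdot-\bx_i).
\end{equation}
Here $W_s$ is the periodic Riesz potential. For $s<d$ it is defined by its Fourier coefficients. In the hypersingular range $s>d$, which is the subject of this paper, it is
\begin{equation}
W_s(\bx)=\sum_{{\bf n}\in\Z^d}|\bx+{\bf n}|^{-s}.
\end{equation}

Global minimizers of $E_N$ are asymptotically uniform. For $s<d$, Shu \cite{Shu} proved the rate $d_\infty(\rho_N[\vec\bx],1)\le CN^{-c}$, where $d_\infty$ is the Wasserstein-infinity distance. For $s>d$, equidistribution follows from the poppy-seed bagel theorem \cite{BHS}. A gradient flow or a numerical method, however, can only be expected to find a local minimizer.

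Call $\vec\bx$ a \emph{stable equilibrium} if it is a critical point of $E_N$ whose Hessian is positive definite modulo the $d$ translations. It is then a strict local minimizer modulo translations. Two configurations are \emph{congruent} if they differ by an isometry of $\T^d$ and a relabeling. Two questions arise:
\begin{itemize}
\item Multiplicity: how many non-congruent stable equilibria are there?
\item Mean field limit: must stable equilibria become uniform as $N\to\infty$?
\end{itemize}

The expected answer to the first question is $e^{cN}$. Stillinger and Weber proposed this for bulk matter, and Stillinger supported it by a physical argument \cite{SW,Sti}. It was observed numerically for Thomson's problem by Erber and Hockney \cite{EH}, and studied for other Riesz exponents in \cite{CGS}. Exponentially many equilibria are known to exist when each particle has its own external double well \cite{MS}. For translation invariant crystals, Hudson and Ortner \cite{HO} and Ortner and Wang \cite{OW} constructed stable equilibria with any given number of defects. The separation they require depends on that number, so these results do not reach a positive density of defects. We know of no published exponential lower bound for a Riesz energy on a fixed manifold. Our main result provides one.

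\begin{theorem}\label{thm1}
There are numbers $s_0(d)$ and $d_0$ with the following property. Assume that either
\begin{enumerate}
\item[\textnormal{(i)}] $d\ge2$ and $s\ge s_0(d)$, or
\item[\textnormal{(ii)}] $d\ge d_0$ is a power of two and $s\ge d+3/d$.
\end{enumerate}
Then there is $c>0$ such that, for all sufficiently large $N$, the energy $E_N$ has at least $e^{cN}$ pairwise non-congruent stable equilibria. In case \textnormal{(i)}, $c$ depends only on $d$.
\end{theorem}

On closed curves the second question has a positive answer. Hardin, Saff, Shu and Tadmor \cite{HSST} proved that for $s>1$ the gradient flow becomes almost uniform from any initial configuration. This fails in every higher dimension.

\begin{theorem}\label{thm2}
For each $d\ge2$ there are $s_1(d)$ and $c(d)>0$ such that, if $s\ge s_1(d)$, then for infinitely many $N$ there is a stable equilibrium with
\begin{equation}
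d_\infty(\rho_N[\vec\bx],1)\ge c(d).
\end{equation}
\end{theorem}

In particular, for these $N$ there is an open set of initial data from which the gradient flow converges to a macroscopically non-uniform state.

\begin{remark}
The assumption $d\ge2$ is necessary. For $d=1$ the energy is strictly convex in the gaps between consecutive particles, so there is only one equilibrium up to congruence.
\end{remark}

\begin{remark}
For arbitrary $d\ge2$ and $s>d$, our proof gives the conclusion of Theorem \ref{thm1} as soon as one lattice has one stable vacancy (Definition \ref{def}). We do not treat the range $s\le d$ of \cite{Shu}, nor the sphere. In particular the conjecture for Thomson's problem itself is not settled here. We have not computed $s_0$, $s_1$ or $d_0$.
\end{remark}

In Section \ref{sec2} we deduce both theorems from two intermediate results. Theorem \ref{glue} passes from one vacancy to many, and Theorem \ref{vac} provides the single vacancy. Section \ref{sec3} contains the linear estimates, and Section \ref{sec4} proves Theorem \ref{glue}. Theorem \ref{vac} is proved in Section \ref{sec5} for large $s$, and in Section \ref{sec6} for $d$ a power of two.

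\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

We label the sites of a crystal by $\Z^d$ and let $u:\Z^d\to\R^d$ be a displacement. Write
\[
\delta_vu=u(\cdot+v)-u,\qquad Du=(\delta_{e_1}u,\dots,\delta_{e_d}u),
\]
and let $|v|_1$ be the $\ell^1$ length of $v$. By a \emph{field} we mean a function $\Z^d\to\R^{d\times d}$. Fixing a shortest lattice path from $0$ to $v$, we have $\delta_vu=P_vDu$, where the convolution $P_v$ is a signed sum of $|v|_1$ shifted columns of a field.

Fix $0<\alpha\le1/3$ and $\beta>0$. A \emph{model} is a family $\phi=(\phi_v)_{v\ne0}$ of $C^3$ functions on the balls $\{|z|\le\beta|v|_1\}$ such that
\begin{equation}
\|\phi\|:=\sum_{v\ne0}\sum_{j=1}^3|v|_1^{j+\alpha}\sup|\nabla^j\phi_v|<\infty.
\end{equation}
Let $V\subset\Z^d$ be a set of pairwise non-adjacent vacancies. Put $m_v(x)=1$ if $x,x+v\notin V$, and $m_v(x)=0$ otherwise. If $V$ and $u$ are periodic under a lattice $\Gamma$, the energy is
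\begin{equation}\label{EV}
\cE_V(u)=\frac12\sum_{x\in\Z^d/\Gamma}\sum_{v\ne0}m_v(x)\big[\phi_v(\delta_vu(x))-\phi_v(0)\big]+\frac12\sum_{a\in V/\Gamma}|\delta_{e_1}u(a)|^2.
\end{equation}
The last sum only serves to fix the otherwise irrelevant values of $u$ on $V$. A \emph{stable equilibrium} of $\cE_V$ is a critical point with $\|Du\|_\infty<\beta$ whose Hessian is positive on non-constant $\Gamma$-periodic displacements.

For a field $g$ with $\|g\|_\infty<\beta$ define the stress
\begin{equation}
\Sigma_V(g)=\frac12\sum_{v\ne0}P_v^*\big(m_v\nabla\phi_v(P_vg)\big)+\Pi_Vg,
\end{equation}
where $\Pi_V$ keeps the first column of $g$ on $V$ and sets everything else to zero. The gradient of $\cE_V$ is $D^*\Sigma_V(Du)$, and its Hessian is $\langle\Sigma_V'(Du)Dw,Dw\rangle$. In any translation invariant norm that is monotone in $|g|$, we have $\|P_v\|\le|v|_1$. Hence, in operator norm,
\begin{equation}\label{basic}
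\|\Sigma_V'(g)-\Pi_V\|\le\|\phi\|,\qquad\|\Sigma_V'(g)-\Sigma_V'(\tilde g)\|\le\|\phi\|\,\|g-\tilde g\|_\infty,
\end{equation}
and the bonds with $|v|_1>L$ contribute at most $\|\phi\|L^{-\alpha}$ to $\Sigma_V'$.

Let $\cH$ be the $\ell^2$ closure of the gradients $Dw$ of finitely supported $w$. The following is the usual notion of a strongly stable point defect \cite{EOS}.

\begin{definition}\label{def}
A model has a \emph{stable vacancy} if there are $c_0>0$ and $g_0\in\cH$ with $\|g_0\|_\infty<\beta$ such that
\[
D^*\Sigma_{\{0\}}(g_0)=0,\qquad\langle\Sigma_{\{0\}}'(g_0)h,h\rangle\ge c_0\|h\|_2^2\quad\text{for all }h\in\cH.
\]
\end{definition}

Given a power of two $R$, divide $\Z^d$ into \emph{cells} $Rc+[0,R)^d$, $c\in\Z^d$. A \emph{pattern} is a set $V$ that meets each cell in $\emptyset$, $\{Rc\}$ or $\{Rc+e_1\}$.

\begin{theorem}\label{glue}
Let $d\ge2$, let the model $\phi^0$ have a stable vacancy, and let $A$ be a matrix with $\det A>0$. There are $R$ and $\eta_0>0$ such that the following holds for every model with $\|\phi-\phi^0\|\le\eta_0$.
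\begin{enumerate}
\item[\textnormal{(i)}] Let $B$ be an integer matrix with $M=\det B$ large and $\|\lambda B^{-1}-A\|\le\eta_0$ for some $\lambda>0$. Let $\Gamma=RB\Z^d$, and let $t$ be an integer with $0\le t\le\eta_0M^{1-1/d}$. Then $\cE_V$ has a stable equilibrium for at least $2^{M/3}$ different $\Gamma$-periodic patterns $V$ with $M-t$ vacancies per period.
\item[\textnormal{(ii)}] Let the pattern $V$ be periodic under $\Gamma_0=nR\Z\times R\Z^{d-1}$ for some $n$. Then $\cE_V$ has a stable equilibrium for every lattice $\Gamma\subset\Gamma_0$.
\end{enumerate}
\end{theorem}

The Riesz energy near the lattice $A\Z^d$ corresponds to
\begin{equation}\label{riesz}
\phi^{A,s}_v(z)=|Av+z/s|^{-s},\qquad\text{where we require}\quad\beta|v|_1\le\frac s{20}|Av|\quad\text{for all }v.
\end{equation}
This is a model if $\alpha<s-d$. By dominated convergence, $\phi^{A',s}\to\phi^{A,s}$ as $A'\to A$. After an orthogonal change of variables we may take $A$ lower triangular with positive diagonal.

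\begin{theorem}\label{vac}
\textnormal{(i)} For each $d\ge2$ there are $A,\alpha,\beta$ and a model $\phi^\infty$ with a stable vacancy such that $\|\phi^{A,s}-\phi^\infty\|\to0$ as $s\to\infty$.

\textnormal{(ii)} If $d$ is a sufficiently large power of two and $s\ge d+3/d$, there are $A,\alpha,\beta$ satisfying \eqref{riesz} such that $\phi^{A,s}$ has a stable vacancy.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{glue} with $\phi^0=\phi^\infty$ in case (i), and with $\phi^0=\phi^{A,s}$ in case (ii). In both cases it applies to $\phi^{A',s}$ for all $A'$ near $A$. In case (i), $R$ does not depend on $s$.

We first arrange to have exactly $N$ particles. Choose $A_1$ near $A$ with two entries of irrational ratio. Put $M_0=N/(R^d-1)$ and $\lambda=(M_0\det A_1)^{1/d}$. If $B=\lambda A_1^{-1}+Y$ with $Y$ bounded, then
\[
\det B=M_0\big(1+\lambda^{-1}\operatorname{tr}(A_1Y)+O(\lambda^{-2})\big).
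\]
The numbers $\operatorname{tr}(A_1Z)$, with $Z$ an integer matrix, are dense in $\R$. Hence for any $\delta>0$ we can choose $Y$, bounded independently of $N$, so that $B$ is integral and $-2\delta<\operatorname{tr}(A_1Y)<-\delta$. For small $\delta$ and large $N$, the integer $t=N-(R^d-1)M$ then lies in $[0,\eta_0M^{1-1/d}]$, and $A'=\lambda B^{-1}$ is near $A$. A pattern with $M-t$ vacancies leaves $R^dM-(M-t)=N$ occupied sites per period.

Let $u$ be one of the equilibria given by Theorem \ref{glue}(i) for $\phi^{A',s}$. Put $y(x)=A'x+u(x)/s$, and place particles at the points $y(x)/(\lambda R)\in\T^d$, $x\notin V$. Up to a positive factor and an additive constant, $E_N$ is the first sum in \eqref{EV}. So this configuration is a stable equilibrium of $E_N$.

It remains to count congruence classes. Let $r_0=\min_{v\ne0}|A'v|$. By \eqref{riesz}, distinct points $y(x)$ are at least $9r_0/10$ apart, and
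\[
|y(x\pm e_i)-y(x)\mp A'e_i|\le r_0/10.
\]
Thus, if we know which particle has label $x$, the configuration tells us whether $x\pm e_i$ is occupied, and by which particle. The set $\Z^d\setminus V$ is connected and contains $e_2$. So $V$ is determined by the configuration, up to translation, together with the particle labeled $e_2$. Each congruence class therefore arises from at most $2^dd!\,N$ patterns. Since $M\sim N/(R^d-1)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Use $\phi^0=\phi^\infty$. Let $B=\lambda A^{-1}+O(1)$ be a lower triangular integer matrix with $n=B_{11}$ even, and let $\lambda\to\infty$. Take
\[
V=\{Rc:\ 0\le(c_1\bmod n)<n/2\}.
\]
Since $RB\Z^d\subset\Gamma_0$, Theorem \ref{glue}(ii) gives a stable equilibrium $u$ for $\phi^{A',s}$, $A'=\lambda B^{-1}$, and hence one for $E_N$. The empirical measures of the undisplaced points $(RB)^{-1}x$, $x\notin V$, converge weakly to the probability density $\rho_*$ proportional to $1-R^{-d}{\bf 1}_{\{0<x_1<1/2\}}$. Normalize $u(0)=0$. As $u$ is periodic and $\|Du\|_\infty<\beta$, we have $|u|\le C\lambda R$. So each particle is displaced by at most $C/s$ in $\T^d$. By the lower semicontinuity of $d_\infty$,
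\[
\liminf d_\infty(\rho_N[\vec\bx],1)\ge d_\infty(\rho_*,1)-C/s.
\]
Both $C$ and $\rho_*\ne1$ are independent of $s$, and the result follows.
\end{proof}

The main difficulty is in Theorem \ref{glue}(i). The strain produced by one vacancy decays like $|x|^{-d}$. At any fixed density, the sum of the absolute values of these strains grows like $\log N$, so every dyadic scale can contribute equally. We add the scales one at a time. At each scale we keep only those patterns for which the stress found so far has nearly the same mean on all cubes. This makes the next correction small. The number of such conditions decreases geometrically with the scale, so exponentially many patterns survive. This use of the pigeonhole principle is in the spirit of Beck's partial coloring method \cite{Beck}. The approximate solution, a sum of truncated single defects, is as in \cite{HO,OW}.

\section{Basic properties of the linearized problem}\label{sec3}

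Fix $\phi^0$, $g_0$ and $c_0$ as in Theorem \ref{glue}. Put $\gamma=\alpha/3$ and fix $p>d/\gamma$. In this section and the next, $C$ depends only on these data and on $A$. An operator has \emph{range} $L$ if its value at $x$ depends only on values within distance $L$ of $x$. We identify convolutions with their kernels, and write $\langle x\rangle=1+|x|$.

For the model $\phi^0$ define
\[
\cA=\Sigma_\emptyset'(0),\qquad\cB_\infty=\Sigma_{\{0\}}'(g_0)-\cA,\qquad\tau=\Sigma_{\{0\}}(g_0)-\Sigma_\emptyset(0).
\]
Then $\cA$ is a convolution with $\sum\langle x\rangle^\alpha|\cA(x)|<\infty$. By \eqref{basic}, $\cB_\infty$ is a norm limit of finite matrices on $\ell^p$ and on $\ell^2$. The field $\Sigma_\emptyset(0)$ is constant, so $D^*\tau=0$, and $\tau\in\ell^2$. Translating $h$ to infinity in Definition \ref{def} gives
\begin{equation}\label{phonon}
\langle\cA h,h\rangle\ge c_0\|h\|_2^2,\qquad h\in\cH.
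\end{equation}
Define the Fourier multiplier $\cK=D(D^*\cA D)^{-1}D^*$, with symbol zero at frequency zero. For a periodic field $q$, the field $h=\cK q$ is the unique gradient of a periodic displacement such that $D^*\cA h=D^*q$.

\begin{lemma}\label{lemK}
The operator $\cK$ is bounded on $\ell^p$, and there are convolutions $\cK_L$, $L=1,2,4,\dots$, such that:
\begin{itemize}
\item $({\bf K1})$ $\cK_L$ has range $L$ and $\|\cK_L\|_{\ell^p\to\ell^p}\le C$.
\item $({\bf K2})$ $\cK_{2L}-\cK_L=\Delta_L+\cR_L$, where $\|\cR_L\|_1\le CL^{-\gamma}$, and $\Delta_L$ has range $2L$ and satisfies
\[
\textstyle\sum_x\Delta_L(x)=0,\qquad|\Delta_L|\le CL^{-d},\qquad|D\Delta_L|\le CL^{-d-1}.
\]
\item $({\bf K3})$ $\cK_L\to\cK$ as kernels in $\ell^{p'}$, and $\cK_Lq\to\cK q$ for periodic $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\cA=\bar\cA+\cT$, where $\bar\cA$ is finitely supported, $\sum\cT=0$ and $\|\cT\|_1\le c_0/4$. Let $\bar\cK$ be the multiplier defined as $\cK$, with $\bar\cA$ in place of $\cA$. By \eqref{phonon} its symbol is bounded by $4/(3c_0)$. The symbol is smooth for $k\ne0$, with derivatives of order $\nu$ bounded by $C_\nu|k|^{-\nu}$. By Mikhlin's theorem and the standard kernel estimates, $\bar\cK$ is bounded on $\ell^p$, and
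\begin{equation}\label{CZ}
|\bar\cK(x)|\le C\langle x\rangle^{-d},\qquad|D\bar\cK(x)|\le C\langle x\rangle^{-d-1}.
\end{equation}
Take a smooth $\chi\ge0$ supported in $\{|x|\le1/2\}$ and equal to one near $0$. Let $\chi_L=\chi(\cdot/L)$ and $\bar\cK_L=\chi_L(\bar\cK-c_L)$, where the constant matrix $c_L$ makes the sum of this kernel zero. Since $\|\hat\chi_L\|_{L^1}\le C$, we have $c_L=O(L^{-d})$, and the $\bar\cK_L$ are uniformly bounded on $\ell^p$. By \eqref{CZ}, $\bar\cK_{2L}-\bar\cK_L$ has the properties required of $\Delta_L$.

Next, $\cK=\cW\bar\cK$ with $\cW=(I+\bar\cK\cT)^{-1}$. From \eqref{CZ},
\[
\sum_x\langle x\rangle^{\alpha/2}|\bar\cK(x-y)-\bar\cK(x)|\le C\langle y\rangle^\alpha.
\]
As $\sum\cT=0$, the kernel $\bar\cK\cT$ is summable with weight $\langle x\rangle^{\alpha/2}$. Its symbol is bounded by $1/3$. By Wiener's lemma for polynomial weights \cite{Gro}, $\cW$ is summable with the same weight. Let $\cW_L$ be the restriction of $\cW$ to $|x|\le L/2$, and set
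\[
\cK_L=\cW_L\bar\cK_L,\quad\Delta_L=\cW_{2L}(\bar\cK_{2L}-\bar\cK_L),\quad\cR_L=(\cW_{2L}-\cW_L)\bar\cK_L.
\]
Then $\|\cR_L\|_1\le CL^{-\alpha/2}\log(2L)$, and ({\bf K1}) and ({\bf K2}) follow. By ({\bf K2}) the kernels $\cK_L$ converge in $\ell^{p'}$. Their symbols are uniformly bounded, vanish at $0$, and converge to that of $\cK$ elsewhere. This gives ({\bf K3}).
\end{proof}

We now truncate the vacancy. A superscript $L$ on $\Sigma$ or $\cA$ means that only the bonds with $|v|_1\le L$ are kept. Choose gradients $g_\rho$ of finitely supported displacements with $g_\rho\to g_0$ in $\ell^2$ as $\rho\to\infty$. Choose finitely supported $\tau_\rho\to\tau$ in $\ell^2$ with $D^*\tau_\rho=0$. This is possible because an $\ell^2$ field orthogonal to all finitely supported divergence free fields is curl free, and so lies in $\cH$. For the model $\phi^0$ let
\[
\cB=(\Sigma^\rho_{\{0\}})'(g_\rho)-\cA^\rho.
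\]
This is a finite matrix, and it converges to $\cB_\infty$ in norm as $\rho\to\infty$. For a pattern $V$, let $g_V,\tau_V,\cB_V$ be the sums of the translates of $g_\rho,\tau_\rho,\cB$ by the points of $V$. We always take $\rho$ large first, and then $R$ large. The symbol $o(1)$ refers to $R\to\infty$, uniformly in the pattern, the model and the scale.

For $j\ge0$ put $L_j=2^{j+3}R$ and
\begin{equation}
\|f\|_{(j)}=\sup_x\Big(2^{-jd}\sum_{y\in x+[0,L_j)^d}|f(y)|^p\Big)^{1/p}.
\end{equation}
These norms are translation invariant and decrease in $j$. They satisfy
\begin{equation}\label{norms}
\|f\|_\infty\le2^{jd/p}\|f\|_{(j)},\qquad\|f\|_{(j)}\le L_0^{d/p}\|f\|_\infty,
\end{equation}
and the mean of $|f|$ over a cube of side $L_j$ is at most $L_0^{-d/p}\|f\|_{(j)}$. An operator of range $L_j$ has $(j)$-norm at most $C$ times its $\ell^p$ norm. In particular $\|\cK_{L_j}\|_{(j)}\le C$ and $\|\cB_V\|_{(j)}\le C$.

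\begin{lemma}\label{lemG}
For every pattern $V$, every $j\ge0$ and every $\sigma\in[0,1]$:
\begin{itemize}
\item $({\bf G1})$ $\cG_\sigma=(I+\sigma\cB_V\cK_{R/8})^{-1}$ exists, has range $R$, and $\|\cG_\sigma\|_{(j)}\le C$.
\item $({\bf G2})$ $\|\cB_V(\cK_{L_j}-\cK_{R/8})\|_{(j)}=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $I+\sigma\cB_\infty\cK$ is a compact perturbation of the identity on $\ell^p$. An element of the kernel of its adjoint is a field $h\in\ell^{p'}\subset\ell^2$ with $h=-\sigma\cK\cB_\infty h$. Then $h\in\cH$ and $\langle(\cA+\sigma\cB_\infty)h,h\rangle=0$. Definition \ref{def} and \eqref{phonon} give $h=0$. So the operator is invertible, with a bound uniform in $\sigma\in[0,1]$.

By ({\bf K3}), the same holds for $I+\sigma\cB\cK_{R/8}$ if $\rho$ and then $R$ are large. The operator $\cB\cK_{R/8}$ involves only the sites of the ball of radius $R/4$. The translates of this ball by $V$ are disjoint, so $\cG_\sigma$ is a direct sum of single vacancy inverses and the identity. This proves ({\bf G1}).

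For ({\bf G2}), let $\bar f(x)$ be the mean of $f$ on $x+[0,T)^d$, where $T=\lceil R^{\gamma/2}\rceil$. Then $\|f-\bar f\|_{(j)}\le CT\|Df\|_{(j)}$. The operator $\cB_V$ uses only $C_\rho$ sites near each vacancy, so Jensen's inequality gives $\|\cB_V\bar f\|_{(j)}\le C_\rho T^{-d/p}\|f\|_{(j)}$. Thus
\begin{equation}\label{sample}
\|\cB_Vf\|_{(j)}\le C_\rho\big(T^{-d/p}\|f\|_{(j)}+T\|Df\|_{(j)}\big).
\end{equation}
Summing ({\bf K2}) gives
\begin{equation}\label{smooth}
\|D(\cK_L-\cK_{R/8})\|_1\le CR^{-\gamma}\qquad(L\ge R/8).
\end{equation}
Now apply \eqref{sample} to $f=(\cK_{L_j}-\cK_{R/8})q$.
\end{proof}

\section{Proof of Theorem \ref{glue}}\label{sec4}

From now on $\Sigma$ refers to the model $\phi$, while $\cA$, $\cB$, $\cK$ and $\cG=\cG_1$ still refer to $\phi^0$. The parameters are chosen in the following order: a small $\kappa$; a small $\eta$, with $\|g_0\|_\infty+2\eta<\beta$; the number $\epsilon=\kappa\eta$; a large $\rho$ and a small $\eta_0$; a large $R$. The constants $C$ depend on none of them.

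\medskip
{\bf STEP 1}: reduce to a fixed point equation.

Define
\begin{align*}
r&=\Sigma_V(g_V)-\Sigma_\emptyset(0)-\tau_V,\\
\cN(h)&=\Sigma_V(g_V+\Theta h)-\Sigma_V(g_V)-(\cA+\cB_V)\Theta h,
\end{align*}
where $\Theta$ is the pointwise projection onto the ball of radius $\eta$. Let $r_j$ and $\cN_j$ be the same expressions with $\Sigma^{L_j}$ and $\cA^{L_j}$ in place of $\Sigma$ and $\cA$.

If we keep only the bonds with $|v|_1\le\rho$ and use the model $\phi^0$, then for large $R$ the vacancies do not interact. In that case $\Sigma_V'(g_V)=\cA^\rho+\cB_V$, and $r$ is a sum of disjointly supported translates of
\[
\Sigma^\rho_{\{0\}}(g_\rho)-\Sigma^\rho_\emptyset(0)-\tau_\rho,
\]
which tends to zero in $\ell^2$ as $\rho\to\infty$. Since $\|{\bf 1}_V\|_{(j)}+\|g_V\|_{(j)}\le C$, a bond $v$ contributes to $\|r\|_{(j)}$ at most
\[
C\big(|v|_1\sup|\nabla\phi_v|+|v|_1^2\sup|\nabla^2\phi_v|\big).
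\]
So restoring the long bonds and changing the model alters $r$ by at most $C(\rho^{-\alpha}+\eta_0)$. Using also \eqref{basic}, we can choose the parameters so that
\begin{gather}
\|\Sigma_V'(g_V+h)-\cA-\cB_V\|_{(j)}\le\kappa\qquad\text{if }\|h\|_\infty\le\eta,\label{hess}\\
\|r_j\|_{(j)}\le\kappa\epsilon,\qquad\|\cN_j(h)-\cN_j(\tilde h)\|_{(j)}\le\kappa\|h-\tilde h\|_{(j)}.\label{small}
\end{gather}
The bounds \eqref{small} hold for $r$ and $\cN$ too. The same estimates of the long bonds give
\begin{equation}\label{tails}
\|r_j-r_{j-1}\|_{(j)}\le CL_j^{-\alpha},\qquad\|\cN_j(h)-\cN_{j-1}(h)\|_{(j)}\le CL_j^{-\alpha}\|h\|_{(j)}.
\end{equation}

Suppose that a periodic field $q$ satisfies $\|\cK q\|_\infty\le\eta$ and
\begin{equation}\label{fix}
q=-\cG\big[r+\cB_V(\cK-\cK_{R/8})q+\cN(\cK q)\big].
\end{equation}
With $h=\cK q$, this says $q+\cB_Vh+r+\cN(h)=0$. Therefore
\[
\Sigma_V(g_V+h)=\Sigma_\emptyset(0)+\tau_V+(\cA h-q),
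\]
which is annihilated by $D^*$. Since $g_V+h$ is the gradient of a periodic displacement, we obtain a critical point of $\cE_V$.

\medskip
{\bf STEP 2}: introduce the scales one at a time.

For any pattern, put $q_0=0$ and
\begin{equation}\label{iter}
h_j=\cK_{L_j}q_j,\qquad q_{j+1}=-\cG\big[r_j+\cB_V(\cK_{L_j}-\cK_{R/8})q_j+\cN_j(h_j)\big].
\end{equation}
Let $y_j=q_{j+1}-q_j$. If $\|q_j\|_{(j)}\le\epsilon$, then Lemma \ref{lemG} and \eqref{small} give $\|q_{j+1}\|_{(j)}\le(C\kappa+o(1))\epsilon\le\epsilon$. Hence, for all $j$,
\begin{equation}\label{apriori}
\|q_{j+1}\|_{(j)}\le\epsilon,\qquad\|y_j\|_{(j)}\le2\epsilon.
\end{equation}
Step $j$ of the iteration has range at most $5L_j$. So $y_j(x)$ depends only on the pattern within distance $10L_j$ of $x$. The construction commutes with translations by $R\Z^d$.

\medskip
{\bf STEP 3}: select the patterns.

A \emph{word of order $n$} is a choice of one of the two vacancy positions in each cell of a cube $Q$ of side $L_n$. For $i<n$ let
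\[
a_i=L_n^{-d}\sum_{x\in Q,\ \operatorname{dist}(x,Q^c)>10L_i}y_i(x).
\]
By STEP 2, this matrix depends only on the word in $Q$, and $|a_i|\le2\epsilon L_0^{-d/p}$.

Let $\cF_0$ consist of all $2^{8^d}$ words of order zero. Given $\cF_{n-1}$, consider the words of order $n$ whose $2^d$ subwords lie in $\cF_{n-1}$. Sort them according to the entries of $a_0,\dots,a_{n-1}$, at precision $2^{-n}\epsilon L_0^{-d/p}$. There are at most $2^{d^2n(n+2)}$ classes. Let $\cF_n$ be a largest one. Then
\[
\log_2|\cF_n|\ge2^d\log_2|\cF_{n-1}|-d^2n(n+2),
\]
and consequently
\begin{equation}\label{entropy}
\log_2|\cF_n|\ge2^{nd}\Big(8^d-d^2\sum_{k\ge1}k(k+2)2^{-kd}\Big)\ge\frac12\Big(\frac{L_n}R\Big)^d.
\end{equation}

Now take $B$ and $t$ as in part (i). The period $\Omega=RB[0,1)^d$ is a parallelepiped of size $L_*=RM^{1/d}$, whose shape is controlled by $A$. Call a dyadic cube of side $L_n$ \emph{inner} if it lies in $\Omega$, at distance at least $L_0$ from $\partial\Omega$. Fill each maximal inner cube with any word of the corresponding $\cF_n$. Then every inner cube of side $L_n$ carries a word of $\cF_n$.

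The remaining cells with corner in $\Omega$ number between $C^{-1}M^{1-1/d}$ and $CM^{1-1/d}$. Leave $t$ of them empty, put a vacancy at the corner of each of the others, and extend periodically. By \eqref{entropy} we obtain at least $2^{M/3}$ patterns for large $M$. Fix one of them.

\medskip
{\bf STEP 4}: prove that the iteration converges.

Let $\theta=2^{-\gamma}$. We prove by induction that
\begin{equation}\label{ind}
\|y_j\|_{(j)}\le\epsilon\theta^j.
\end{equation}
The case $j=0$ is contained in \eqref{apriori}. The key point is the following cancellation.

\begin{lemma}\label{cancel}
If \eqref{ind} holds for the index $i$, and $b=L_0^{-d/p}\epsilon\theta^i$, then
\[
\|\Delta_{L_j}y_i\|_\infty\le Cb\,2^{-(j-i)/4}\qquad(j\ge i).
\]
\end{lemma}

\begin{proof}
The mean of $|y_i|$ on every cube of side $L_i$ is at most $b$. In particular $\|\Delta_{L_j}y_i\|_\infty\le Cb$. Put $L=\min\{L_j,L_*\}$. We first show that
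\begin{equation}\label{c1}
\|\Delta_{L_j}y_i\|_\infty\le Cb(L_i/L)^{1/2}\qquad\text{if }L_i\le L.
\end{equation}
Choose $n\ge i$ with $L_n\le\sqrt{L_iL}<2L_n$. We may assume $n>i$. By the choice of $\cF_n$, there is a matrix $\bar a$ with $|\bar a|\le Cb$ such that the mean of $y_i$ on every inner cube of side $L_n$, and on its $\Gamma$-translates, is $\bar a+O(bL_i/L_n)$. The error accounts for the precision of the classes and for the boundary layer omitted in $a_i$.

Since $\Delta_{L_j}$ has sum zero, we may replace $y_i$ by $y_i-\bar a$. On each of these cubes, replace the kernel by its value at one point. By ({\bf K2}), their total contribution is at most $Cb(L_i/L_n+L_n/L_j)$. The rest of space lies within $CL_n$ of $\partial\Omega+\Gamma$. Its intersection with a ball of radius $2L_j$ is covered by $C(L_j/L_n)^dL_n/L$ cubes of side $L_n$, so it contributes at most $CbL_n/L$. This proves \eqref{c1}, and hence the lemma if $L_j\le L_*$.

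If $L_j>L_*$, periodize $\Delta_{L_j}$ by $\Gamma$. The result has mean zero and oscillation at most $CL_*^{1-d}/L_j$. The mean of $|y_i|$ over a period is at most $Cb$, so
\begin{equation}\label{c2}
\|\Delta_{L_j}y_i\|_\infty\le CbL_*/L_j.
\end{equation}
If $L_i>L_*$ this suffices. Otherwise take the geometric mean of \eqref{c1} and \eqref{c2}.
\end{proof}

Assume \eqref{ind} for all indices below $j$. We have
\[
h_j-h_{j-1}=\cK_{L_j}y_{j-1}+z_j,\qquad z_j=(\Delta_{L_{j-1}}+\cR_{L_{j-1}})q_{j-1},
\]
where $q_{j-1}=\sum_{i\le j-2}y_i$. Since $\gamma<1/4$, Lemma \ref{cancel}, ({\bf K2}) and \eqref{apriori} give
\[
\|\Delta_{L_{j-1}}q_{j-1}\|_\infty\le CL_0^{-d/p}\epsilon\theta^j,\qquad\|\cR_{L_{j-1}}q_{j-1}\|_{(j)}\le CR^{-\gamma}\epsilon\theta^j.
\]
Using \eqref{norms} and the bound $\|\cB_Vf\|_{(j)}\le C_\rho\|f\|_\infty$, we obtain
\begin{equation}\label{hdiff}
\|h_j-h_{j-1}\|_{(j)}\le C\epsilon\theta^j,\qquad\|\cB_Vz_j\|_{(j)}=o(1)\,\epsilon\theta^j.
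\end{equation}
Subtracting two consecutive equations \eqref{iter} gives
\begin{align*}
y_j=-\cG\big[&r_j-r_{j-1}+\cB_V(\cK_{L_j}-\cK_{R/8})y_{j-1}+\cB_Vz_j\\
&+\cN_j(h_j)-\cN_{j-1}(h_{j-1})\big].
\end{align*}
By Lemma \ref{lemG}, \eqref{small}, \eqref{tails} and \eqref{hdiff}, we get $\|y_j\|_{(j)}\le(C\kappa+o(1))\epsilon\theta^j$. This closes the induction.

Our choice of $p$ gives $2^{d/p}\theta<1$. By \eqref{norms}, \eqref{ind} and \eqref{hdiff}, the fields $q_j$ and $h_j$ converge uniformly to limits $q$ and $h$, and $\|h\|_\infty\le C\epsilon\le\eta$. All these fields are $\Gamma$-periodic, so $h=\cK q$ by ({\bf K3}), and $q$ solves \eqref{fix}.

\medskip
{\bf STEP 5}: prove stability.

Write the Hessian operator as $\Sigma_V'(g_V+h)=\cA+\cB_V+\cS$. On $\Gamma$-periodic fields, $\|\cdot\|_{(j)}$ converges as $j\to\infty$ to a multiple $\|\cdot\|_*$ of the $\ell^p$ norm over a period. So Lemma \ref{lemG} holds for $\|\cdot\|_*$, with $\cK$ in place of $\cK_{L_j}$. Also $\|\cK\|_*\le C$, and $\|\cS\|_*\le\kappa$ by \eqref{hess}.

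Consider the quadratic forms $\cA+\sigma(\cB_V+\cS)$, $0\le\sigma\le1$, on gradients of periodic displacements. The form with $\sigma=0$ is positive by \eqref{phonon}. Suppose that one of the forms has a null vector $f$. Then $f=\cK\tilde q$ with $\tilde q=-\sigma(\cB_V+\cS)f$, and
\[
\tilde q=-\sigma\cG_\sigma\big[\cB_V(\cK-\cK_{R/8})\tilde q+\cS\cK\tilde q\big].
\]
Thus $\|\tilde q\|_*\le(C\kappa+o(1))\|\tilde q\|_*$, so $f=0$. By continuity all the forms are positive. This proves part (i).

\medskip
{\bf STEP 6}: treat layered patterns.

For part (ii), we claim that $\|\cK q\|_{(0)}\le C\|q\|_{(0)}$ for $\Gamma_0$-periodic $q$. Write $q=\bar q+q'$, where $\bar q$ is the mean of the translates of $q$ by $\{0\}\times[0,R)^{d-1}$. The same mean of $q'$ vanishes, so ({\bf K2}) gives $\|\Delta_Lq'\|_{(0)}\le C(R/L)\|q\|_{(0)}$ for $L\ge L_0$. Summing over $L$ bounds $\cK q'$.

The field $\bar q$ depends only on $x_1$. Hence $\cK\bar q$ has only a first column, which equals $\cA_{11}^{-1}$ applied to the first column of $\bar q$ minus its mean. Here $\cA_{11}$ is the one-dimensional convolution induced by $\cA$ on first columns. Its kernel is summable, and its symbol is at least $c_0$ by \eqref{phonon}. By Wiener's lemma $\cA_{11}^{-1}$ has a summable kernel, and the claim follows.

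The claim, \eqref{sample} and \eqref{smooth} give $\|\cB_V(\cK-\cK_{R/8})q\|_{(0)}=o(1)\|q\|_{(0)}$. So the right side of \eqref{fix} is a contraction of the ball $\|q\|_{(0)}\le\epsilon$ of $\Gamma_0$-periodic fields. Its fixed point satisfies $\|\cK q\|_\infty\le C\epsilon\le\eta$. STEP 5 applies to every $\Gamma\subset\Gamma_0$, and the proof is complete. \qed

\section{Proof of Theorem \ref{vac} when $s$ is large}\label{sec5}

Let $A\Z^d$ be the root lattice $A_d$, scaled so that its set $S$ of roots consists of unit vectors. We identify $v$ with $Av$, take $\alpha=1/3$, and define
\[
\phi^\infty_v(z)=e^{-v\cdot z}\quad(v\in S),\qquad\phi^\infty_v=0\quad(v\notin S).
\]
For every fixed $\beta$ we have $\phi^{A,s}\to\phi^\infty$. Indeed, the convergence holds in $C^3$ for each root, and the other vectors contribute at most $C_\beta\sum_{|v|>1}|v|^{\alpha-s}\to0$. It remains to find a stable vacancy for $\phi^\infty$.

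Each $g\in\cH$ equals $Dw$ for some $w$. For a bond $b=\{x,x+v\}$, $v\in S$, put $y_b=v\cdot\delta_vw(x)$. We first show that
\begin{equation}\label{korn1}
\sum_by_b^2\ge c\|g\|_2^2.
\end{equation}
Realize $A_d$ in the hyperplane $\sum\xi_i=0$ of $\R^{d+1}$. A character of the lattice is given by unit complex numbers $z_0,\dots,z_d$, and the symbol of the left side is a multiple of $\sum_{i,j}|z_i-z_j|^2|\xi_i-\xi_j|^2$. Let $\delta=\max|z_i-z_j|$. Every $z_l$ is at distance at least $\delta/2$ from one of the two points that realize $\delta$. So the pairs with $|z_i-z_j|\ge\delta/2$ form a connected graph, and the symbol is at least $c\delta^2|\xi|^2$. This proves \eqref{korn1}.

Next we remove the origin and claim that
\begin{equation}\label{korn2}
\sum_{b\not\ni0}y_b^2+|\delta_{e_1}w(0)|^2\ge c\|g\|_2^2.
\end{equation}
The left side is nonnegative and differs from that of \eqref{korn1} by a form of finite rank. So it suffices to show that it vanishes only for $g=0$. Suppose it vanishes. Let $\{x,x+v'\}$ be a bond not containing $0$, and let $v\ne\pm v'$ be a root. At most one of the lines $x+\Z v$ and $x+v'+\Z v$ contains $0$. Replacing $v$ by $-v$ if necessary, both half-lines in the direction $v$ avoid $0$. The function $v\cdot w$ is constant on each of them. Hence $v\cdot\delta_{v'}w(x+jv)$ is constant for $j\ge0$, and it vanishes because it is square summable. The roots $v\ne\pm v'$ span $\R^d$, so $\delta_{v'}w(x)=0$. Thus $w$ is constant off the origin, and the last term of \eqref{korn2} gives $g=0$.

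For $b\not\ni0$, let $\omega_b=1+\frac1{d-1}$ if both ends of $b$ are roots, and $\omega_b=1$ otherwise. These weights are balanced: the weighted sum of the bonds leaving any site is zero. This needs checking only at a root $x$. There the existing bonds sum to $x$, since the bond $-x$ is missing. The $2(d-1)$ bonds that lead to other roots come in pairs with sum $-x$, so the extra weight contributes $-x$. Consequently $\sum_{b\not\ni0}\omega_by_b=0$ for every finitely supported $w$.

Now minimize over $\cH$ the smooth convex functional
\[
J(g)=\sum_{b\not\ni0}\big(e^{-y_b}-1+\omega_by_b\big)+\frac12|\delta_{e_1}w(0)|^2.
\]
A summand with $\omega_b=1$ is at least $c\min\{y_b^2,|y_b|\}$. Each of the finitely many others is at least $c|y_b|-C$. By \eqref{korn2} the sublevel sets of $J$ are bounded, so there is a minimizer $g_0$. Because the weights are balanced, its Euler--Lagrange equation is $D^*\Sigma_{\{0\}}(g_0)=0$. The numbers $y_b(g_0)$ are bounded, so \eqref{korn2} makes the Hessian coercive. Any $\beta>\|g_0\|_\infty$ will do. \qed

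\section{Proof of Theorem \ref{vac} when $d$ is a power of two}\label{sec6}

We use the Barnes--Wall lattice $A\Z^d$, scaled to have minimal length one, and again identify $v$ with $Av$. Let $S$ be its set of minimal vectors, $n=|S|$, and $G$ its group of isometries fixing $0$. In this section $C$ is an absolute constant. The next lemma is proved in the Appendix.

\begin{lemma}\label{BW}
Let $d=2^m$ be large. Then:
\begin{itemize}
\item $({\bf B1})$ $n\ge2^{m^2/2}$. The group $G$ is transitive on $S$, and the stabilizer of $v\in S$ is irreducible on $v^\perp$.
\item $({\bf B2})$ There are $d$ points whose pairwise differences lie in $S$.
\item $({\bf B3})$ There is a basis of minimal vectors for which $|v|_1\le d^{3/2}|v|$.
\item $({\bf B4})$ $\sum_{|v|>1}|v|^{-s}\le1$ for $s\ge d+3/d$.
\end{itemize}
\end{lemma}

Thus $n$ exceeds every power of $d$, and a missing neighbor is a small perturbation. Use the basis of ({\bf B3}), take $\beta=d^{-3/2}$ and any admissible $\alpha<s-d$. Then \eqref{riesz} holds, and $\phi=\phi^{A,s}$ satisfies $|\nabla^j\phi_v|\le C|v|^{-s-j}$ for $j\le3$.

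\medskip
{\bf STEP 1}: establish three inequalities for the perfect lattice.

Let $\cD(w)=\frac1n\sum_{v\in S}\|\delta_vw\|_2^2$. We claim that, for finitely supported $w$,
\begin{gather}
\|w\|_3^2\le C\cD(w),\qquad\sum_{|v|>1}|v|^{-s-2}\|\delta_vw\|_2^2\le d^3\cD(w),\label{sob}\\
\frac1n\sum_{v\in S}\|v\cdot\delta_vw\|_2^2\ge\frac{d-2}{d^2-2}\,\cD(w).\label{korn3}
\end{gather}
For the first, take six independent minimal vectors. Apply the Sobolev inequality of $\Z^6$ on each coset of the lattice they generate, add the results, and average over $G$. For the second, write $v$ as a sum of $|v|_1$ minimal vectors. The mean of $\|\delta_{v'}w\|_2^2$ over the $G$-orbit of $v$ is then at most $|v|_1^2\cD(w)$, and we use ({\bf B3}) and ({\bf B4}).

For \eqref{korn3}, fix $k,\xi\in\R^d$ and put $f(v)=1-\cos(k\cdot v)$. Translate the points $x_1,\dots,x_d$ of ({\bf B2}) so that their sum is zero. Then
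\[
\sum_{i,j}(x_i\cdot\xi)(x_j\cdot\xi)f(x_i-x_j)=-\Big|\sum_j(x_j\cdot\xi)e^{{\rm i}k\cdot x_j}\Big|^2\le0.
\]
For $i\ne j$ let $v=x_i-x_j$ and $\mu=(x_i+x_j)/2$. We have
\[
\mu\perp v,\qquad|\mu|^2=\frac{d-2}{4d},\qquad(x_i\cdot\xi)(x_j\cdot\xi)=(\mu\cdot\xi)^2-\tfrac14(v\cdot\xi)^2.
\]
Average the inequality over the images of the simplex under $G$. By ({\bf B1}), $v$ becomes uniform on $S$. Given $v$, the mean of $(\mu\cdot\xi)^2$ is $|\mu|^2(|\xi|^2-(v\cdot\xi)^2)/(d-1)$. Hence
\[
\sum_{v\in S}f(v)\Big[(v\cdot\xi)^2-\frac{d-2}{d(d-1)}\big(|\xi|^2-(v\cdot\xi)^2\big)\Big]\ge0.
\]
By Plancherel's theorem this is \eqref{korn3}.

For $v\in S$ we have $\nabla^2\phi_v(0)=s^{-1}((s+2)v\otimes v-I)$. By \eqref{korn3}, the minimal vectors contribute to the Hessian of the perfect lattice at least
\begin{equation}\label{gap}
\frac n{2s}\cdot\frac{d-2}{d^2-2}\Big(s-d-\frac2{d-2}\Big)\cD(w)\ge\frac n{3d^3}\cD(w),
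\end{equation}
for $s\ge d+3/d$ and $d$ large. The threshold is close to the value $s=d$ that appears for spherical $4$-designs in the work of Coulangeon and Sch\"urmann \cite{CS}.

\medskip
{\bf STEP 2}: remove one particle.

By \eqref{sob}, each element of $\cH$ is $Du$ for a unique $u\in\ell^3$, and $\cD(u)^{1/2}$ is an equivalent norm on $\cH$. Consider the ball
\[
\{u:\ u(0)=0,\ \cD(u)^{1/2}\le n^{-1/4}\}.
\]
On it $\|u\|_\infty\le Cn^{-1/4}$, which is much smaller than $\beta/\sqrt d$. Define
\begin{align*}
J(u)={}&\frac12\sum_{x,\,x+v\ne0}\big[\phi_v(\delta_vu(x))-\phi_v(0)-\nabla\phi_v(0)\cdot\delta_vu(x)\big]\\
&-\sum_{x\ne0}\nabla\phi_x(0)\cdot u(x).
\end{align*}
The perfect lattice is in equilibrium, so the derivative of $J$ in a finitely supported direction is that of the bond energy with $V=\{0\}$. H\"older's inequality, ({\bf B4}) and \eqref{sob} give, for $w(0)=0$,
\[
|J'(0)w|\le Cn^{2/3}\cD(w)^{1/2}.
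\]
They also show that the missing bonds change the Hessian by at most
\[
C\sum_{x\ne0}|x|^{-s}|w(x)|^2\le Cn^{1/3}\cD(w).
\]
The displacement $u$ changes it by at most $C(n+d^3)\|u\|_\infty\cD(w)$. Together with \eqref{sob} and \eqref{gap}, this gives on the whole ball
\[
J''(u)[w,w]\ge\Big(\frac n{3d^3}-Cd^3-Cn^{1/3}-Cn^{3/4}\Big)\cD(w)\ge\frac n{4d^3}\cD(w).
\]
On the boundary of the ball we therefore have
\[
J\ge\frac{n^{1/2}}{8d^3}-Cn^{5/12}>0=J(0).
\]
So $J$ has an interior minimizer $u$. Redefine $u(0)=u(e_1)$ and put $g_0=Du$. Then $\|g_0\|_\infty<\beta$ and $D^*\Sigma_{\{0\}}(g_0)=0$. The Hessian is $J''$, which does not involve $w(0)$, plus $|w(e_1)-w(0)|^2$. It is therefore coercive on $\cH$. \qed

\section{Appendix: proof of Lemma \ref{BW}}

We use two classical descriptions of the Barnes--Wall lattice.

In the real one \cite{BW,BE,NRS}, coordinates are indexed by $\mathbb F_2^m$. For $\varepsilon=0,1$, take the lattice spanned by the vectors $2^{\lfloor(m-r+\varepsilon)/2\rfloor}{\bf 1}_U$, where $U$ is an affine subspace of any dimension $r$. These two lattices are similar, and the generators with $m-r+\varepsilon$ odd are minimal. There are $\prod_{i=1}^m(2^i+2)$ minimal vectors, and $G$ is transitive on them \cite{Gri}. The group $G$ contains the affine permutations of the coordinates, and the sign changes $(-1)^q$ for polynomials $q$ of degree at most two.

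For one value of $\varepsilon$, a multiple of the coordinate vector $e_0$ is minimal. The sign changes with linear $q$ fix $e_0$ and act on the other coordinate vectors by distinct characters, which $GL_m(\mathbb F_2)$ permutes transitively. This gives ({\bf B1}). For the other value of $\varepsilon$, a fixed multiple of every $e_x-e_y$ is minimal. This gives ({\bf B2}).

In the complex description \cite{For,KS}, the lattice is similar to $\mathsf L_k\subset\mathbb C^{2^k}$ with $k=m-1$, where
\[
\mathsf L_0=\Z[{\rm i}],\qquad\mathsf L_k=\{(x,x+(1+{\rm i})y):x,y\in\mathsf L_{k-1}\}.
\]
Its minimal squared length is $2^k$. The tensor products of $(1,1)$ and $(0,1+{\rm i})$ form a $\Z[{\rm i}]$-basis of minimal vectors. The coordinate functionals are tensor products of $z_1$ and $(z_2-z_1)/(1+{\rm i})$, so they have norm one. After rescaling, each of the $d$ real coordinates of $v$ is at most $\sqrt d\,|v|$. This gives ({\bf B3}).

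Next, there is no $v\in\mathsf L_k$ with $|v|^2=\lambda2^k$ and $1<\lambda<3/2$. This gap is known, and all lengths with $\lambda<2$ are determined in \cite{CHHY}. We include a short proof by induction on $k$, the case $k=0$ being clear. The Clifford group acts on $\mathsf L_k$ up to phases \cite{KS}. In particular, each of the $4^k-1$ nontrivial Pauli operators $P$ is conjugate to $\pm\operatorname{diag}(1,-1)\otimes I$ by a unitary automorphism of $\mathsf L_k$. After this conjugation write $v=(x,x')$.

Neither component is zero, since otherwise the other would lie in $(1+{\rm i})\mathsf L_{k-1}$ and contradict the induction hypothesis. The shorter component has squared length less than $\frac32\cdot2^{k-1}$, so it is minimal. Hence
\[
|\langle v,Pv\rangle|=\big||x|^2-|x'|^2\big|=(\lambda-1)2^k
\]
for every nontrivial $P$. Parseval's identity $\sum_P|\langle v,Pv\rangle|^2=2^k|v|^4$ then gives $(\lambda/(\lambda-1))^2=2^k+1$. As $\lambda$ is rational, $2^k+1$ is a square. This forces $k=3$ and $\lambda=3/2$, a contradiction.

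Finally, let $\vartheta_k(t)=\sum_{v\in\mathsf L_k}e^{-t|v|^2}$. We have
\[
|x|^2+|x+(1+{\rm i})y|^2=2|x+(1+{\rm i})y/2|^2+|y|^2.
\]
By Poisson summation, a Gaussian sum over a coset is at most the sum over the lattice. So $\vartheta_k(t)\le\vartheta_{k-1}(t)\vartheta_{k-1}(2t)$. Since $\vartheta_0(t)\le1+C/t$, Jensen's inequality gives
\[
\vartheta_k(t)\le\prod_{j=0}^k\big(1+C2^{-j}/t\big)^{\binom kj}\le\big(1+C(3/4)^k/t\big)^{d/2}.
\]
Take $t=1/(10\lambda)$. For $\lambda\ge3/2$ and $k$ large, the number of vectors with $|v|^2\le\lambda2^k$ is at most
\[
e^{t\lambda2^k}\vartheta_k(t)\le\big[e^{1/10}\big(1+10C(3/4)^k\lambda\big)\big]^{d/2}\le(4\lambda/5)^{d/2}.
\]
In the normalization of Section \ref{sec6}, this and the gap give
\[
\sum_{|v|>1}|v|^{-s}\le\frac s2\int_{3/2}^\infty\Big(\frac{4\lambda}5\Big)^{d/2}\lambda^{-s/2-1}\,{\rm d}\lambda\le\frac s{s-d}\Big(\frac45\Big)^{d/2}.
\]
The right side is at most one for $s\ge d+3/d$ and $d$ large. This proves ({\bf B4}). \qed

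\end{document}
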